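\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{define}[thm]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\div{{\rm div}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title{A short proof of well-posedness for stochastic mSQG\\ equations with Kraichnan noise and $L^p$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiao and Luo [arXiv:2405.01045] on existence and pathwise uniqueness of $L^1\cap L^p$ solutions to the mSQG equation with Kraichnan transport noise. Solutions are compared in an inhomogeneous Sobolev norm of order below $-1$, to which It\^o's formula applies without regularization. In this norm, the coercivity of the noise follows from an inversion in a circle, and the nonlinearity is controlled by the Cauchy--Schwarz inequality. One stability estimate then gives both uniqueness and the convergence of a Picard iteration to a probabilistically strong solution.
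\end{abstract}

\section{Introduction}

The subject of this paper is the modified Surface Quasi-Geostrophic (mSQG) equation on $[0,T]\times\R^2$ with Stratonovich transport noise,
\begin{equation}\label{Strat}
\left\{\aligned
&\d\theta+u\cdot\nabla\theta\,\d t+\sum_k\sigma_k\cdot\nabla\theta\circ\d B^k_t=0,\\
&u=\nabla^\perp(-\Delta)^{-\beta/2}\theta=K_\beta*\theta.
\endaligned\right.
\end{equation}
Here $\beta\in(1,2)$, $\nabla^\perp=(\partial_2,-\partial_1)$, and the $B^k$ are independent Brownian motions. The $\sigma_k$ are continuous divergence free vector fields representing the Kraichnan noise \cite{Kra} of index $\alpha\in(0,1)$ (see \cite[Section 2.1]{GL}), that is,
\begin{equation}\label{Q}
\begin{gathered}
\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y),\\
\hat Q(\xi)=(1+|\xi|^2)^{-1-\alpha}\Big(I_2-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\end{gathered}
\end{equation}
Jiao and Luo \cite[Theorem 1.4]{JL} proved that \eqref{Strat} is well posed in $L^1\cap L^p$ for a range of $\alpha,\beta,p$. We prove their theorem by an argument that uses only elementary Fourier analysis and the textbook variational theory of SPDEs.

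\subsection{Motivations}

For $\beta<2$, an $L^p$ bound on $\theta$ does not make $u$ log-Lipschitz, so Yudovich's uniqueness argument for the 2D Euler equation ($\beta=2$) is unavailable. The mechanism by which the noise helps was found by Coghi and Maurelli \cite{CM} for the Euler equation, and their result was improved in \cite{JL2}. In the balance of a negative Sobolev norm, the noise produces a negative term which is stronger by $1-\alpha$ derivatives. This term can absorb the nonlinearity in the equation for the difference of two solutions.

The proof in \cite{JL} follows this plan in $\dot H^{-\beta/2}$. The solutions are too rough for It\^o's formula in that space, so the Riesz kernel is regularized by means of the fractional heat kernel. The negative term is extracted from an expansion of $Q$ at the origin, with several remainders to estimate. Existence is proved separately, by tightness and Skorohod's theorem. Bagnara, Galeati and Maurelli \cite{BGM} independently treated $p\ge2$, up to the critical exponent. They rely on the coercivity estimate in $\dot H^{-r}$, $0<r<1$, which Galeati, Grotto and Maurelli \cite{GGM} proved using Mellin transforms.

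The closest recent work is that of Bagnara and Galeati \cite{BG}. They use the $\dot H^{-1}$ norm, a regularized Green function, the coercivity estimate of \cite{CM} and the momentum form of the equation. They reach a larger range of parameters, for data in $L^p\cap\dot H^{-1}$; integrable data of this kind have zero mean. They also use their stability estimate to construct strong solutions as vanishing viscosity limits, an idea that we adopt. For other constitutive laws see \cite{GLP}, and for the torus see \cite{LT}.

Our simplification has three parts.
\begin{itemize}
\item[(a)] We work in $H^{-1-\gamma}$, where $\gamma>0$ is such that the solutions are bounded in $H^{-\gamma}$. The standard It\^o formula then applies as it stands. There is no kernel to regularize and no remainder to estimate.
\item[(b)] We write the contribution of the noise in Fourier variables, as in \cite[Section 3]{GGM}, and determine its sign by an inversion in a circle. No expansion of $Q$ is needed. The inversion is a known device for fractional Hardy inequalities; see Frank and Seiringer \cite{FS}.
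\item[(c)] Both nonlinear terms are bounded by the same integral, one of them after the usual commutator symmetrization. The cancellation special to the $\dot H^{-\beta/2}$ norm is not used, so the estimate also holds when the velocity is generated by another process. Existence then follows by iterating linear equations.
\end{itemize}

\subsection{Main results}

Integrating $\hat Q$ gives $Q(0)=2\kappa I_2$ with $\kappa=\frac\pi{4\alpha}$. As in the works above, \eqref{Strat} is understood in its It\^o form
\begin{equation}\label{mSQG}
\d\theta+N(\theta,\theta)\,\d t+\sum_k\div(\sigma_k\theta)\,\d B^k_t=\kappa\Delta\theta\,\d t,
\end{equation}
where $N(h,g):=\div\big((K_\beta*h)\,g\big)$. We use the notion of solution of \cite[Definition 1.1]{JL}.

\begin{define}\label{def}
Let $(B^k)_k$ be independent Brownian motions on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_t,\P)$ with the usual conditions. A progressively measurable process $\theta$ with values in $\dot H^{-\beta/2}\cap L^p$ is a solution of \eqref{mSQG} if, $\P$-a.s.,
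\[
\theta\in L^\infty\big([0,T],\dot H^{-\beta/2}\big)\cap C\big([0,T],H^{-4}\big),\qquad \sup_{t\le T}\|\theta_t\|_{L^p}\le\|\theta_0\|_{L^p},
\]
and the integral form of \eqref{mSQG} holds in $H^{-4}$ for all $t\in[0,T]$.
\end{define}

Measurability is meant in $H^{-4}$. This is equivalent to measurability in any separable Banach space that is continuously embedded in $H^{-4}$ and contains the values of the process.

\begin{thm}\label{main}
Let $\beta\in(1,2)$, $p\in(1,\infty]$ and $q=\min\{p,2\}$. Assume that
\begin{equation}\label{hyp}
q>\frac6{2+\beta},\qquad 0<\alpha<\frac\beta2-\frac1q,
\end{equation}
and let $\theta_0\in L^1\cap L^p$.
\begin{itemize}
\item[(1)] For any given $(B^k)_k$, equation \eqref{mSQG} has a solution adapted to their augmented filtration such that, $\P$-a.s.,
\begin{equation}\label{Lp}
\|\theta_t\|_{L^1}\le\|\theta_0\|_{L^1},\qquad \|\theta_t\|_{L^p}\le\|\theta_0\|_{L^p}\qquad\text{for all }t\in[0,T].
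\end{equation}
If $\alpha>\frac2q-\frac\beta2$, it also satisfies
\begin{equation}\label{energy}
\sup_{t\le T}\E\|\theta_t\|^2_{\dot H^{-\beta/2}}+\int_0^T\E\|\theta_t\|^2_{H^{1-\alpha-\beta/2}}\,\d t<\infty.
\end{equation}
\item[(2)] Let $\theta,\bar\theta\in\mathcal X:=L^\infty(\Omega\times[0,T],L^1\cap L^p)$ be solutions with initial datum $\theta_0$, on the same filtered space and with the same Brownian motions. Then, $\P$-a.s., $\theta_t=\bar\theta_t$ for all $t\in[0,T]$.
\end{itemize}
\end{thm}

\begin{rmk}
Theorem \ref{main} contains \cite[Theorem 1.4]{JL}, whose hypotheses are
\[
\alpha\in\big(0,\tfrac12\big),\qquad \beta\in\big(\tfrac32,2\big),\qquad p>\tfrac3\beta,\qquad \tfrac2q-\tfrac\beta2<\alpha<\tfrac\beta2-\tfrac1q.
\]
Indeed, these give $q>\frac3\beta>\frac6{2+\beta}$. The additional parameters allowed by \eqref{hyp} are already covered by \cite{BG} when $\theta_0\in\dot H^{-1}$. For $p>2$ our estimates use only $L^1\cap L^2$, so they do not give the larger ranges of \cite{BGM,BG}. The separate existence result \cite[Theorem 1.2]{JL} is neither used nor reproved here.
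\end{rmk}

Section \ref{sec-prelim} fixes the function spaces and recalls the linear theory. Section \ref{sec-est} estimates the noise and the nonlinearity and combines them into a stability estimate. The two parts of Theorem \ref{main} are deduced in Sections \ref{sec-exist} and \ref{sec-unique}. The appendix contains the standard proof of the $L^r$ bounds for linear parabolic equations.

\section{Preliminaries}\label{sec-prelim}

The hypotheses of Theorem \ref{main} are in force from now on. Functions of $x$ are real valued, $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,\d x$, and $\xi^\perp=(\xi_2,-\xi_1)$. We write $A\lesssim A'$ if $A\le CA'$ with a constant depending only on the fixed parameters, unless stated otherwise.

\subsection{Parameters and function spaces}

By \eqref{hyp} we can fix $\gamma>0$ with
\[
\frac2q-1<\gamma<\min\Big\{\beta-1-2\alpha,\ \frac{\beta-1}3\Big\}.
\]
Set $m=1+\gamma$ and $s=\frac12(\beta-1+\gamma)$. Then
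\begin{equation}\label{par}
\max\{\gamma+\alpha,\,2\gamma\}<s<\beta-1<1.
\end{equation}
Let $[\xi]=\max\{1,|\xi|\}$. We equip $H^r$ with the equivalent norm given by $\|f\|_{H^r}^2=\int[\xi]^{2r}|\hat f(\xi)|^2\,\d\xi$, and use the Gelfand triple
\[
V=H^{-\gamma}\ \subset\ H=H^{-m}\ \subset\ V^*=H^{-2-\gamma}.
\]
The inner product of $H$ and the pairing of $V^*$ with $V$ are both given by
\[
\<g,f\>_H=\int w\,\hat g\,\overline{\hat f}\,\d\xi,\qquad w(\xi):=[\xi]^{-2m}.
\]
Note that $\Delta:V\to V^*$ is bounded. The Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{emb}
\|f\|_{H^{-r}}\lesssim_r\|f\|_{L^q}\le\|f\|_{L^1}+\|f\|_{L^p}\qquad\text{for }r>\tfrac2q-1.
\end{equation}
In particular $L^1\cap L^p\subset V$. Since $\|\hat f\|_{L^\infty}\le\|f\|_{L^1}$ and $\gamma<\beta/2<1$, we also have
\begin{equation}\label{emb2}
\|f\|_{\dot H^{-\beta/2}}\lesssim\|f\|_{L^1}+\|f\|_{L^p}.
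\end{equation}

\subsection{The kernel $K_\beta$}

For $h\in L^1\cap L^p$, the field $v=K_\beta*h$ is divergence free and
\begin{equation}\label{symbol}
|\hat v(\xi)|\le|\xi|^{1-\beta}|\hat h(\xi)|.
\end{equation}
As $|\xi|^{1-\beta}$ is locally square integrable and $2\gamma<\beta-1$, we have $v\in H^\gamma$. By the dual of \eqref{emb}, $H^\gamma\subset L^{q'}$. Thus for $g\in L^1\cap L^p$ the product $vg$ is integrable, which defines $N(h,g)$. Moreover $\widehat{vg}=\hat v*\hat g$, by approximation of $v$ in $H^\gamma$ and of $g$ in $L^q$. Finally, $|K_\beta(x)|\lesssim|x|^{\beta-3}$ shows that $K_\beta\in L^1+L^\infty$, so
\begin{equation}\label{bounded}
\|K_\beta*h\|_{L^\infty}\lesssim\|h\|_{L^1}+\|h\|_{L^\infty}.
\end{equation}

\subsection{Linear equations}

We use two standard facts about a Gelfand triple $\mathcal V\subset\mathcal H\subset\mathcal V^*$ of separable Hilbert spaces, with deterministic $f_0\in\mathcal H$.

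\smallskip
\noindent\emph{It\^o's formula} \cite[Theorem 4.2.5]{LR}. Suppose that $\d f=Y\,\d t+\sum_kZ^k\,\d B^k$, with progressively measurable $Y,Z^k$, and that
\[
\E\int_0^T\Big(\|f\|_{\mathcal V}^2+\|Y\|_{\mathcal V^*}^2+\sum_k\|Z^k\|_{\mathcal H}^2\Big)\d t<\infty.
\]
Then $t\mapsto\E\|f_t\|_{\mathcal H}^2$ is absolutely continuous, and for a.e.\ $t$,
\begin{equation}\label{Ito}
\frac{\d}{\d t}\E\|f\|_{\mathcal H}^2=\E\Big[2\<Y,f\>+\sum_k\|Z^k\|_{\mathcal H}^2\Big].
\end{equation}

\noindent\emph{Existence} \cite[Theorem 4.2.4]{LR}. Let $A_t:\mathcal V\to\mathcal V^*$ and $(S^k)_k:\mathcal V\to\ell^2(\mathcal H)$ be uniformly bounded, progressively measurable linear operators. Suppose that, for some $c,C>0$,
\[
2\<A_tf,f\>+\sum_k\|S^kf\|_{\mathcal H}^2\le-c\|f\|_{\mathcal V}^2+C\|f\|_{\mathcal H}^2,\qquad f\in\mathcal V.
\]
Then $\d f=A_tf\,\d t+\sum_kS^kf\,\d B^k$ has a continuous adapted $\mathcal H$-valued solution starting from $f_0$, which belongs to $L^2(\Omega\times[0,T],\mathcal V)$.

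\smallskip
The following consequence is classical; a proof is included in Appendix \ref{app}.

\begin{lem}\label{linear}
Let $\nu>0$ and $f_0\in L^1\cap L^\infty$, and let $b$ be a bounded, progressively measurable, divergence free vector field. Then
\[
\d f+\div(bf)\,\d t+\sum_k\div(\sigma_kf)\,\d B^k_t=(\kappa+\nu)\Delta f\,\d t
\]
has a continuous adapted $L^2$-valued solution such that, $\P$-a.s., $\|f_t\|_{L^r}\le\|f_0\|_{L^r}$ for all $t\in[0,T]$ and $r\in[1,\infty]$.
\end{lem}

\section{A priori estimates}\label{sec-est}

\subsection{Coercivity of the noise}

\begin{lem}\label{noise}
There is $c>0$ such that, for all $f\in L^1\cap L^p$,
\begin{equation}\label{coercive}
\sum_k\|\div(\sigma_kf)\|_H^2+2\kappa\<\Delta f,f\>_H\le-c\int_{|\xi|>1}|\xi|^{-2\gamma-2\alpha}|\hat f(\xi)|^2\,\d\xi.
\end{equation}
In particular, $\sum_k\|\div(\sigma_kf)\|_H^2\lesssim\|f\|_V^2$.
\end{lem}

\begin{proof}
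Introduce the nonnegative symmetric kernel
\[
\Gamma(\xi,\eta)=4\pi^2\,\xi\cdot\hat Q(\xi-\eta)\xi=4\pi^2\,\frac{(\xi\cdot\eta^\perp)^2}{|\xi-\eta|^2}\,\big(1+|\xi-\eta|^2\big)^{-1-\alpha}.
\]
Since $f,\hat Q\in L^1$, \eqref{Q} and Fubini's theorem give
\begin{align*}
\sum_k\big|2\pi\xi\cdot\widehat{\sigma_kf}(\xi)\big|^2
&=4\pi^2\iint\xi\cdot Q(x-y)\xi\;f(x)f(y)\,e^{-2\pi i\xi\cdot(x-y)}\,\d x\d y\\
&=\int\Gamma(\xi,\eta)|\hat f(\eta)|^2\,\d\eta.
\end{align*}
Also $\int\Gamma(\xi,\eta)\,\d\eta=4\pi^2\xi\cdot Q(0)\xi=8\pi^2\kappa|\xi|^2$. The term $\<\Delta f,f\>_H$ is finite because $f\in V$. By Tonelli's theorem and the symmetry of $\Gamma$, the left-hand side of \eqref{coercive} therefore equals
\[
\int L(\xi)|\hat f(\xi)|^2\,\d\xi,\qquad L(\xi):=\int\Gamma(\xi,\eta)\big(w(\eta)-w(\xi)\big)\,\d\eta.
\]
If $|\xi|\le1$, then $w$ is maximal at $\xi$, so $L(\xi)\le0$.

Let now $R=|\xi|>1$. For $0<|\eta|<R$, put $r=|\eta|/R$ and $\eta^*=\eta/r^2$. The inversion $\eta\mapsto\eta^*$ maps the punctured disc of radius $R$ onto its exterior, with
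\[
|\eta^*|=R/r,\qquad|\xi-\eta^*|=|\xi-\eta|/r,\qquad\d\eta^*=r^{-4}\,\d\eta.
\]
Since $1+|\xi-\eta^*|^2\le r^{-2}(1+|\xi-\eta|^2)$, we obtain
\[
\Gamma(\xi,\eta^*)\ge r^{-4}\,r^2\,r^{2+2\alpha}\,\Gamma(\xi,\eta)=r^{2\alpha}\,\Gamma(\xi,\eta).
\]
On the other hand,
\[
w(\eta)-w(\xi)\le R^{-2m}r^{-2m}(1-r^{2m}),\qquad w(\eta^*)-w(\xi)=-R^{-2m}(1-r^{2m}).
\]
Folding the exterior part of the integral $L(\xi)$ onto the disc yields
\begin{equation}\label{fold}
L(\xi)\le-R^{-2m}\int_{|\eta|<R}\Gamma(\xi,\eta)\,(1-r^{2m})\big(r^{2\alpha-4}-r^{-2m}\big)\,\d\eta.
\end{equation}
All these integrals converge, since $\Gamma(\xi,\eta)\le4\pi^2|\eta|^2$. By \eqref{par} we have $2m<4-2\alpha$, so the integrand in \eqref{fold} is nonnegative. On the annulus $\frac14<r<\frac12$ it is at least a positive constant times $R^{-4-2\alpha}(\xi\cdot\eta^\perp)^2$, and the integral of $(\xi\cdot\eta^\perp)^2$ over this annulus is a positive constant times $R^6$. Hence $L(\xi)\le-cR^{2-2\alpha-2m}=-cR^{-2\gamma-2\alpha}$.
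\end{proof}

\begin{rmk}
For $m>1$, a gain of regularity is not expected for arbitrary $H^{-m}$-valued solutions, because white noise is formally invariant; see the introduction of \cite{GGM}. This does not affect us, since Lemma \ref{noise} concerns only elements of $V$, where both terms on the left of \eqref{coercive} are finite.
\end{rmk}

\subsection{Bounds on the nonlinear terms}

\begin{lem}\label{nonlinear}
For $f,g,h\in L^1\cap L^p$,
\begin{align}
|\<N(h,g),f\>_H|&\lesssim\|g\|_V\|h\|_{H^{-s}}\|f\|_{H^{-s}},\label{N1}\\
|\<N(g,f),f\>_H|&\lesssim\|g\|_V\|f\|_{H^{-s}}^2,\label{N2}\\
\|N(h,g)\|_{V^*}&\lesssim\|g\|_V\|h\|_V.\label{N3}
\end{align}
\end{lem}

\begin{proof}
All three bounds come from the integral
\[
J(f,h,g)=\iint[\xi]^{-1-2\gamma}|\hat f(\xi)|\;|\eta|^{1-\beta}|\hat h(\eta)|\;|\hat g(\xi-\eta)|\,\d\xi\d\eta,
\]
which we estimate for any $f\in H^{-s}$. Put $a_1=2+4\gamma-2s$ and $a_2=2\beta-2-2s$. By \eqref{par} and the definition of $s$, we have $a_1,a_2\in(0,2)$ and $a_1+a_2=2+2\gamma$. The Cauchy--Schwarz inequality in $(\xi,\eta)$ gives
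\begin{gather*}
J(f,h,g)^2\le\|f\|_{H^{-s}}^2\|h\|_{H^{-s}}^2\int\Phi(\zeta)|\hat g(\zeta)|^2\,\d\zeta,\\
\Phi(\zeta):=\int[\zeta+\eta]^{-a_1}|\eta|^{2-2\beta}[\eta]^{2s}\,\d\eta.
\end{gather*}
The region $|\eta|\le1$ contributes at most $C[\zeta]^{-a_1}\le C[\zeta]^{-2\gamma}$ to $\Phi(\zeta)$. The region $|\eta|>1$ contributes a bounded amount if $|\zeta|\le1$, because $a_1+a_2>2$. If $|\zeta|>1$, it contributes at most
\[
\int_{\R^2}|\zeta+\eta|^{-a_1}|\eta|^{-a_2}\,\d\eta=C|\zeta|^{-2\gamma},
\]
by scaling and rotation invariance. Thus $\Phi(\zeta)\lesssim[\zeta]^{-2\gamma}$, and
\begin{equation}\label{J}
J(f,h,g)\lesssim\|f\|_{H^{-s}}\|h\|_{H^{-s}}\|g\|_V.
\end{equation}
By \eqref{symbol}, $\int w\,|\widehat{N(h,g)}|\,|\hat f|\,\d\xi\le2\pi J(f,h,g)$. This proves \eqref{N1}. It also proves \eqref{N3} by duality, since $\|\cdot\|_{H^{-s}}\le\|\cdot\|_V$.

For \eqref{N2}, let $b=K_\beta*g$ and write
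\[
\<N(g,f),f\>_H=2\pi i\iint w(\xi)\;\xi\cdot\hat b(\xi-\eta)\;\hat f(\eta)\overline{\hat f(\xi)}\,\d\xi\d\eta.
\]
The integral converges absolutely, since $J(f,g,f)<\infty$. On the region $|\xi|>|\eta|$, substitute $(\xi,\eta)\mapsto(-\eta,-\xi)$. This preserves $\hat f(\eta)\overline{\hat f(\xi)}$, because $f$ is real. It reverses the sign of $\xi\cdot\hat b(\xi-\eta)$, because $\div\,b=0$. Hence
\[
\<N(g,f),f\>_H=2\pi i\iint_{|\xi|<|\eta|}\big(w(\xi)-w(\eta)\big)\;\xi\cdot\hat b(\xi-\eta)\;\hat f(\eta)\overline{\hat f(\xi)}\,\d\xi\d\eta.
\]
For $|\xi|<|\eta|$, the inequality $1-z^{2m}\le2m(1-z)$ with $z=[\xi]/[\eta]$ gives
\[
0\le w(\xi)-w(\eta)\le2m\,w(\xi)\frac{|\xi-\eta|}{|\eta|}.
\]
Using \eqref{symbol} and $|\xi-\eta|^{2-\beta}\le2|\eta|^{2-\beta}$, we get
\[
\big(w(\xi)-w(\eta)\big)\,|\xi\cdot\hat b(\xi-\eta)|\le4m\,[\xi]^{-1-2\gamma}|\eta|^{1-\beta}|\hat g(\xi-\eta)|.
\]
Therefore $|\<N(g,f),f\>_H|\lesssim J(f,f,g)$, and \eqref{J} applies.
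\end{proof}

\subsection{Stability estimate}

Given a process $\phi$ and a number $\nu\ge0$, consider the linear equation
\begin{equation}\label{frozen}
\d\theta+N(\phi,\theta)\,\d t+\sum_k\div(\sigma_k\theta)\,\d B^k_t=(\kappa+\nu)\Delta\theta\,\d t.
\end{equation}
It reduces to \eqref{mSQG} when $\phi=\theta$ and $\nu=0$. For $\lambda>0$, set
\[
D_\lambda(f)=\int_0^Te^{-\lambda t}\,\E\|f_t\|_{H^{-s}}^2\,\d t.
\]

\begin{prop}\label{stability}
For every $M>0$ there are $\lambda,C>0$ with the following property. Let $(\theta,\phi,\nu)$ and $(\bar\theta,\bar\phi,\bar\nu)$ satisfy \eqref{frozen} in $H^{-4}$, with deterministic initial data $\theta_0,\bar\theta_0\in L^1\cap L^p$. Assume that $\theta,\phi,\bar\theta,\bar\phi$ are progressively measurable, with $L^1$ and $L^p$ norms at most $M$ a.e.\ on $\Omega\times[0,T]$. Then
\begin{equation}\label{stab}
D_\lambda(\theta-\bar\theta)\le\tfrac12D_\lambda(\phi-\bar\phi)+\|\theta_0-\bar\theta_0\|_H^2+C(\nu+\bar\nu).
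\end{equation}
\end{prop}

\begin{proof}
Constants in this proof may depend on $M$. Let $f=\theta-\bar\theta$ and $h=\phi-\bar\phi$, so that
\[
\d f=\big[\kappa\Delta f-N(\phi,f)-N(h,\bar\theta)+\nu\Delta\theta-\bar\nu\Delta\bar\theta\,\big]\d t-\sum_k\div(\sigma_kf)\,\d B^k_t.
\]
All the processes are bounded in $V$, by \eqref{emb}. Hence the drift is bounded in $V^*$ by \eqref{N3}, and the noise coefficient is bounded in $\ell^2(H)$ by Lemma \ref{noise}. So \eqref{Ito} applies and gives $\frac{\d}{\d t}\E\|f\|_H^2=\E[I_1+I_2+I_3]$, where, by Lemmas \ref{noise} and \ref{nonlinear} and Young's inequality,
\begin{align*}
I_1&:=\sum_k\|\div(\sigma_kf)\|_H^2+2\kappa\<\Delta f,f\>_H\le-c\|f\|_{H^{-\gamma-\alpha}}^2+c\|f\|_H^2,\\
I_2&:=-2\<N(\phi,f)+N(h,\bar\theta),f\>_H\le C_1\|f\|_{H^{-s}}^2+\tfrac12\|h\|_{H^{-s}}^2,\\
I_3&:=2\<\nu\Delta\theta-\bar\nu\Delta\bar\theta,f\>_H\le C_2(\nu+\bar\nu).
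\end{align*}
Since $s>\gamma+\alpha$, we can choose $\lambda>c$ so large that
\[
(C_1+1)[\xi]^{-2s}\le c[\xi]^{-2\gamma-2\alpha}+(\lambda-c)[\xi]^{-2m}\qquad\text{for all }\xi\in\R^2.
\]
With this choice,
\[
\frac{\d}{\d t}\E\|f\|_H^2+\E\|f\|_{H^{-s}}^2\le\lambda\,\E\|f\|_H^2+\tfrac12\E\|h\|_{H^{-s}}^2+C_2(\nu+\bar\nu).
\]
Multiplying by $e^{-\lambda t}$ and integrating over $[0,T]$ gives \eqref{stab}.
\end{proof}

\section{Strong existence}\label{sec-exist}

We now prove part (1) of Theorem \ref{main}, working with the augmented filtration of $(B^k)_k$.

\subsection*{Step 1: The iteration}

Let $\theta^0\equiv0$. For $n\ge1$, let $\theta^n$ solve \eqref{frozen} with
\[
\phi=\theta^{n-1},\qquad\nu=1/n,\qquad\theta^n_0=\theta_0\mathbf 1_{\{|\theta_0|\le n\}}.
\]
These processes exist by induction. Indeed, if $\theta^{n-1}$ is bounded in $L^1\cap L^\infty$, then $K_\beta*\theta^{n-1}$ is bounded by \eqref{bounded}, and Lemma \ref{linear} provides $\theta^n$, again bounded in $L^1\cap L^\infty$. The same lemma shows that every $\theta^n$ satisfies the bounds \eqref{Lp}. Moreover $\theta_0^n\to\theta_0$ in $L^q$, hence in $V$.

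\subsection*{Step 2: The Cauchy property}

Proposition \ref{stability}, with $M=1+\|\theta_0\|_{L^1}+\|\theta_0\|_{L^p}$, gives
\[
D_\lambda(\theta^n-\theta^l)\le\tfrac12D_\lambda(\theta^{n-1}-\theta^{l-1})+\|\theta^n_0-\theta^l_0\|_H^2+C\big(n^{-1}+l^{-1}\big).
\]
The number $\ell=\limsup_{n,l\to\infty}D_\lambda(\theta^n-\theta^l)$ is finite by \eqref{emb}, and it satisfies $\ell\le\ell/2$. So $\ell=0$, and $(\theta^n)$ is Cauchy in $L^2(\Omega\times[0,T],H^{-s})$. By \eqref{emb}, it is also bounded in $H^{-\gamma'}$ for $\frac2q-1<\gamma'<\gamma$. Interpolation shows that it is Cauchy in $L^2(\Omega\times[0,T],V)$.

Next we estimate the terms of the equation for $\theta^n-\theta^l$, using \eqref{N3} for the nonlinearity, and Doob's inequality with Lemma \ref{noise} for the stochastic integral. With a constant depending on $M$ and $T$, this gives
\begin{equation}\label{sup}
\begin{split}
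\E\sup_{t\le T}\|\theta^n_t-\theta^l_t\|_{V^*}^2&\lesssim\|\theta^n_0-\theta^l_0\|_V^2+n^{-2}+l^{-2}\\
&\quad+\E\int_0^T\big(\|\theta^n_t-\theta^l_t\|_V^2+\|\theta^{n-1}_t-\theta^{l-1}_t\|_V^2\big)\,\d t.
\end{split}
\end{equation}
Consequently $\theta^n$ converges, both in $L^2(\Omega,C([0,T],V^*))$ and in $L^2(\Omega\times[0,T],V)$, to a continuous adapted $V^*$-valued process $\theta$.

\subsection*{Step 3: Identification of the limit}

Along a subsequence, $\P$-a.s., $\theta^n_t\to\theta_t$ in $V^*$ for all $t$. Hence, for all $t$ and all $\varphi\in C_c^\infty(\R^2)$,
\[
|\<\theta_t,\varphi\>|\le\|\theta_0\|_{L^p}\|\varphi\|_{L^{p'}},\qquad|\<\theta_t,\varphi\>|\le\|\theta_0\|_{L^1}\|\varphi\|_{L^\infty}.
\]
The first inequality shows that $\theta_t$ is a function in $L^p$, and the two together give \eqref{Lp}. On the exceptional null set we put $\theta_t=\theta_0$.

The estimates leading to \eqref{sup} now apply with $\theta$ in place of $\theta^l$ and $\theta^{l-1}$. They show that each term in the integral equation for $\theta^n$ converges in $L^2(\Omega,C([0,T],V^*))$ to the corresponding term of \eqref{mSQG}. Since $V^*\subset H^{-4}$, and $\theta$ is bounded in $\dot H^{-\beta/2}$ by \eqref{emb2}, the process $\theta$ is a solution in the sense of Definition \ref{def}.

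Finally, if $\alpha>\frac2q-\frac\beta2$, then \eqref{emb} holds with $r=\alpha+\frac\beta2-1$. Together with \eqref{emb2} and \eqref{Lp}, this gives \eqref{energy}. \qed

\section{Pathwise uniqueness}\label{sec-unique}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
Let $\theta,\bar\theta\in\mathcal X$ be as in the statement. Apply Proposition \ref{stability} with $\phi=\theta$, $\bar\phi=\bar\theta$ and $\nu=\bar\nu=0$. It gives
\[
D_\lambda(\theta-\bar\theta)\le\tfrac12D_\lambda(\theta-\bar\theta),
\]
and this quantity is finite by \eqref{emb}. Thus $\theta=\bar\theta$ a.e.\ on $\Omega\times[0,T]$. Both processes are continuous in $H^{-4}$, so $\P$-a.s.\ they agree at all times.
\end{proof}

\appendix

\section{Proof of Lemma \ref{linear}}\label{app}

This is the usual argument for the maximum principle for parabolic SPDEs; compare \cite{Kry}. Take the triple $H^1\subset L^2\subset H^{-1}$, with $A_tf=(\kappa+\nu)\Delta f-b_t\cdot\nabla f$ and $S^kf=-\sigma_k\cdot\nabla f$. Since $\sum_k|\sigma_k\cdot\nabla f|^2=2\kappa|\nabla f|^2$ pointwise and $\div\,b=0$,
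\[
2\<A_tf,f\>+\sum_k\|S^kf\|_{L^2}^2=-2\nu\|\nabla f\|_{L^2}^2.
\]
The existence theorem recalled in Section \ref{sec-prelim} gives a continuous adapted $L^2$-valued solution $f\in L^2(\Omega\times[0,T],H^1)$.

Let $F\in C^2(\R)$ satisfy $F(0)=F'(0)=0$, with $F''$ nonnegative and bounded, and let $\rho_\eps$ be a standard mollifier. The functional $g\mapsto\int F(\rho_\eps*g)\,\d x$ is $C^2$ on $H^{-1}$, with derivatives uniformly continuous on bounded sets. Apply the Hilbert space It\^o formula to it, integrate the Laplacian term by parts, and let $\eps\to0$. Since $f\in C([0,T],L^2)\cap L^2([0,T],H^1)$ a.s.\ and $F''$ is bounded and continuous, every term converges in probability, by dominated convergence. We obtain
\begin{align*}
\int F(f_t)\,\d x&=\int F(f_0)\,\d x-\nu\int_0^t\!\!\int F''(f)|\nabla f|^2\,\d x\d\tau\\
&\quad-\int_0^t\!\!\int b\cdot\nabla F(f)\,\d x\d\tau-\sum_k\int_0^t\!\!\int\sigma_k\cdot\nabla F(f)\,\d x\,\d B^k_\tau.
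\end{align*}
The last two terms vanish, because $F(f)\in W^{1,1}$ for a.e.\ time and the fields $b,\sigma_k$ are bounded and divergence free. By continuity in time, $\P$-a.s.\ we have $\int F(f_t)\,\d x\le\int F(f_0)\,\d x$ for all $t$.

For rational $r>1$, choose $F=F_j$ with $F_j''(z)=\min\{j,\,r(r-1)|z|^{r-2}\}$. Then $F_j(z)\uparrow|z|^r$, and monotone convergence gives $\|f_t\|_{L^r}\le\|f_0\|_{L^r}$. Since $f_0\in L^1\cap L^\infty$, the remaining $r\in[1,\infty]$ follow by passing to the limit in $r$. \qed

\end{document}
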